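\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=1in]{geometry}

\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\curl{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\Bes}{\dot B^{-1}_{\infty,\infty}}
\newcommand{\Bz}{B^{0}_{\infty,\infty}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Axisymmetric NSE in endpoint critical spaces]{Quantitative control of axisymmetric Navier--Stokes solutions in $\BMO^{-1}$ and $\Bes$}
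\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a classical axisymmetric solution of the $3$D Navier--Stokes equations on $[0,T]$. We show that $\|\na^ju(t)\|_\infty\le t^{-(1+j)/2}\exp\exp(C_jA)$ if the $\BMO^{-1}$ norm of $u$, or its weak $L^3$ norm, stays below $A\geq3$. If only the $\Bes$ norm stays below $A$, the same holds with $A\sqrt{\log A}$ in place of $A$. This sharpens a theorem of O\.za\'nski and Palasek and proves their conjecture on the Besov norm. When the initial swirl is bounded, it suffices to control the swirl-free part of $u$. Examples show that both exponents, $A$ and $A\sqrt{\log A}$, are optimal for the linear equation of the swirl.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about explicit bounds, in terms of critical norms, for axisymmetric solutions of the $3$D incompressible Navier--Stokes equations
\begin{equation}\label{NSE}
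\p_tu-\Delta u+(u\cdot\na)u+\na p=0,\qquad \div u=0\qquad\text{in }\R^3.
\end{equation}
By a \emph{classical solution} on $[0,T]$ we mean a smooth solution which belongs to $C([0,T];H^k)$ for every $k$. None of these Sobolev norms enters our estimates.

Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved that a bounded $L^3$ norm prevents blow-up, and Tao \cite{Tao} bounded $t^{1/2}\|u(t)\|_\infty$ by a triple exponential of a power of this norm. Palasek \cite{Pal1} removed one exponential in the axisymmetric case. The quantitative arguments add up the contributions of many scales to the $L^3$ norm. This is not possible in the three larger spaces of the chain
\begin{equation}\label{chain}
L^3\subset L^{3,\infty}\subset \BMO^{-1}\subset\Bes,
\end{equation}
which ends with the largest critical space.

For axisymmetric solutions, regularity is nevertheless known in these spaces. We write
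\[
u=b+u_\theta e_\theta,\qquad b\coloneqq u_re_r+u_3e_3,\qquad \Theta\coloneqq ru_\theta,
\]
and call $\Theta$ the swirl. After the pointwise Type I criteria of \cite{CSTY1,CSTY2,KNSS}, Lei and Zhang \cite{LZ} treated $\BMO^{-1}$, and Seregin and Zhou \cite{SZ} treated $\Bes$; see also \cite{Ser1}. These results are qualitative. O\.za\'nski and Palasek \cite{OP} proved that $\|u\|_{L^\infty_tL^{3,\infty}_x}\le A$ implies
\begin{equation}\label{OPbound}
\|\na^ju(t)\|_\infty\le t^{-\frac{1+j}2}\exp\exp\big(A^{O_j(1)}\big),
\end{equation}
with an unspecified power of $A$. They conjectured that a variant of \eqref{OPbound} holds for the $\Bes$ norm, and they asked whether a critical norm of $b$ alone controls $u$. To our knowledge \eqref{OPbound} has remained the best bound of its kind. Related lines of work concern how small the swirl must be to ensure regularity \cite{Wei,LR,Pal2}, and one-sided conditions on $u_r$ \cite{Zha,Sha}.

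\subsection{The main regularity theorem}

We prove the conjecture, and we reduce the power of $A$ in \eqref{OPbound} to one.

\begin{thm}[Main result]\label{main}
Let $u$ be a classical axisymmetric solution of \eqref{NSE} on $[0,T]$, and let $A\geq3$, $j\geq0$ and $t\in(0,T]$.
\begin{enumerate}
\item[(i)] If $\|u\|_{L^\infty([0,T];\BMO^{-1})}\le A$, or if $\|u\|_{L^\infty([0,T];L^{3,\infty})}\le A$, then
\[
\|\na^ju(t)\|_\infty\le t^{-\frac{1+j}2}\exp\exp(C_jA).
\]
\item[(ii)] If $\|u\|_{L^\infty([0,T];\Bes)}\le A$, then
\[
\|\na^ju(t)\|_\infty\le t^{-\frac{1+j}2}\exp\exp\big(C_jA\sqrt{\log A}\big).
\]
\end{enumerate}
\end{thm}

This is a special case of the next theorem, in which $b$ and $u$ are measured separately.

\begin{thm}[Control by the swirl-free part]\label{two}
Let $M\geq A\geq3$, and let $u$ be a classical axisymmetric solution of \eqref{NSE} on $[0,T]$ with
\begin{equation}\label{Mbound}
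\|u\|_{L^\infty([0,T];\Bes)}\le M.
\end{equation}
Suppose that either
\begin{enumerate}
\item[(i)] $\|b\|_{L^\infty([0,T];\BMO^{-1})}\le A$ and $\Lambda\coloneqq A$, or
\item[(ii)] $\|b\|_{L^\infty([0,T];\Bes)}\le A$ and $\Lambda\coloneqq A\sqrt{\log M}$.
\end{enumerate}
Then, for all $j\geq0$ and $t\in(0,T]$,
\[
\|\na^ju(t)\|_\infty\le C_j\big(t^{-\frac12}M^{\exp(C\Lambda)}\big)^{1+j}.
\]
If $\Theta(0)\in L^\infty$, then \eqref{Mbound} follows from the bound on $b$, with $M=C(A+\|\Theta(0)\|_\infty)$.
\end{thm}

Thus $u$ is controlled by a critical norm of $b$ together with $\|\Theta(0)\|_\infty$. Some information on the swirl is necessary, so the literal answer to the question of \cite{OP} is negative.

\begin{prop}\label{noB}
For every $K>0$ there is a classical axisymmetric solution of \eqref{NSE} on $[0,1]$ with $\|b\|_{L^\infty([0,1];L^3)}\le K^{-1}$ and $\|u(1)\|_\infty\geq K$.
\end{prop}

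The proof of Theorem~\ref{two} has two parts. As in \cite{CSTY1,LZ,OP}, we first show that the swirl decays like $r^\gamma$ at the axis. The value $\gamma=\exp(-A^{O(1)})$ was obtained in \cite{OP} by tracking the constants of Nazarov and Ural'tseva \cite{NU}. We instead measure the drift by the mean oscillation $\Lambda$ of its vector potential, as in \cite{LZ,SSSZ}, and obtain $\gamma=e^{-C\Lambda}$. To this end we work on cylinders of radius $R$ and duration $R^2/\Lambda$. After rescaling, the drift has unit size and the viscosity is $1/\Lambda$. The function $-\Lambda^{-1}\log(1-\Theta^2/\sup\Theta^2)$ is then a subsolution of a viscous Hamilton--Jacobi equation, and we bound it uniformly in the viscosity. The axis enters as a source of strength $1/\Lambda$, as in \cite{LZ,NU}. Its weakness is harmless because we iterate down to exponents of order $1/\Lambda$. Such small exponents were used by Moser \cite{Mos} to track the ellipticity constants in the Harnack inequality.

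The second part replaces the energy estimates of Chen, Fang and Zhang \cite{CFZ}, on which \cite{OP} is built, by a quantitative form of the rescaling argument of \cite{KNSS,LZ}. Near the time of largest velocity the swirl is small, so $\omega_\theta/r$ almost solves a homogeneous equation and has time to decay. Every constant here is polynomial in $M$, which leads to the bound $M^{C/\gamma}$.

\subsection{A comparison of the blow-up rate}

Following the slightly supercritical criterion of Pan \cite{Pan}, Chen, Tsai and Zhang \cite{CTZ} showed that at a blow-up time $T_0$ the norm $\|b(t)\|_{\Bes}$ exceeds $(\log\log\frac1{T_0-t})^{\frac1{48}-}$ along a sequence of times; see also \cite{Ser2,LR}. We raise the exponent $\frac1{48}-$ to $1-$, and to $1$ in $\BMO^{-1}$.

\begin{cor}\label{rate}
There is an absolute constant $c>0$ with the following property. Suppose that a classical axisymmetric solution with $\Theta(0)\in L^\infty$ blows up at $T_0$, and set $L(t)\coloneqq\log\log\frac1{T_0-t}$. Then
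\[
\limsup_{t\to T_0^-}\frac{\|b(t)\|_{\BMO^{-1}}}{L(t)}\geq c,\qquad
\limsup_{t\to T_0^-}\frac{\|b(t)\|_{\Bes}}{L(t)/\sqrt{\log L(t)}}\geq c.
\]
\end{cor}

\begin{proof}
Suppose that one of these fails. For $t$ near $T_0$, Theorem~\ref{two} applies on $[0,t]$ with $\Lambda\le2cL(t)$ and $M\le CL(t)$. If $c$ is small, this gives $\log\|u(t)\|_\infty=o(e^{L(t)})$. But Leray's bound $\|u(t)\|_\infty\gtrsim(T_0-t)^{-1/2}$ gives $\log\|u(t)\|_\infty\geq\frac12e^{L(t)}-O(1)$.
\end{proof}

\subsection{Optimality for the swirl equation}

The swirl solves the linear equation
\begin{equation}\label{swirl}
\Big(\p_t+b\cdot\na+\frac2r\p_r-\Delta\Big)\Theta=0.
\end{equation}
Call $(b,\Theta)$ a \emph{swirl pair} if $b$ is a smooth, compactly supported, divergence-free, axisymmetric and swirl-free field on $\R^3\times[0,1]$, and $\Theta$ is a smooth axisymmetric solution of \eqref{swirl} which vanishes on the axis and satisfies $0\le\Theta\le1$. As before we put $u_\theta=\Theta/r$.

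\begin{thm}\label{sharp}
There is $c>0$ such that, for every sufficiently large $A$,
\begin{enumerate}
\item[(i)] some swirl pair has $\|b\|_{L^\infty_tL^3_x}\le A$ and $\|u_\theta(1)\|_\infty\geq\exp\exp(cA)$;
\item[(ii)] some swirl pair has $\|b\|_{L^\infty_t\Bes}\le A$, $\|b\|_{L^\infty_tL^3_x}\le A^2$ and
\[
\|u_\theta(1)\|_\infty\geq\exp\exp\big(cA\sqrt{\log A}\big).
\]
\end{enumerate}
\end{thm}

The $L^3$ bound in (ii) shows that the example also obeys the local $L^2$ bound on $b$ that we derive from \eqref{NSE} in Lemma~\ref{energy}. Hence neither bound of Theorem~\ref{main} can be improved, apart from the constants, by an argument which uses only \eqref{swirl} and these bounds on $b$.

We stress that swirl pairs solve only the angular component of \eqref{NSE}. We do not know whether Navier--Stokes solutions attain a double exponential, or whether they obey a single exponential bound. Nor do we know whether the factor $\sqrt{\log A}$ is needed for them. In our examples the swirl is carried by an off-axis stagnation point of a self-similar flow. Such points also appear in the study of self-similar Euler profiles in \cite{CIV}.

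\subsection{Organization of the paper}

Section~\ref{sec_prelim} collects standard facts. In Section~\ref{sec_basic} we estimate the local energy and the vector potential. Section~\ref{sec_parabolic} contains the linear parabolic theory, including the H\"older estimate. Theorems~\ref{main} and~\ref{two} are proved in Section~\ref{sec_proof}, and Proposition~\ref{noB} and Theorem~\ref{sharp} in Section~\ref{sec_examples}.

\section{Preliminaries}\label{sec_prelim}

We write $Q_R(x_0,t_0)\coloneqq B(x_0,R)\times(t_0-R^2,t_0]$, and $\fint$ denotes an average. The constants $c,C$, and those implicit in $\lec$ and $O(\cdot)$, are absolute unless a subscript says otherwise.

\subsection{Critical spaces}

Let $P_k$, $k\in\Z$, be the Littlewood--Paley projection to frequencies of size $2^k$. Then
\[
\|f\|_{\Bes}\coloneqq\sup_k2^{-k}\|P_kf\|_\infty\sim\sup_{s>0}s^{\frac12}\|e^{s\Delta}f\|_\infty,
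\]
while $\BMO^{-1}$ consists of the divergences of $\BMO$ vector fields. See \cite{KT,Lem} for these spaces and for \eqref{chain}. For $\varphi\in C_c^\infty$ and $\varphi_\ell\coloneqq\ell^{-3}\varphi(\cdot/\ell)$ we have the standard inequalities
\begin{equation}\label{facts}
\|\varphi_\ell*f\|_\infty\lec_\varphi\ell^{-1}\|f\|_{\Bes},\qquad
\|f\|_{\BMO}^2\lec\sum_k\|P_kf\|_\infty^2.
\end{equation}
For a smooth divergence-free $b\in L^2$, the vector potential $\Psi\coloneqq\curl(-\Delta)^{-1}b$ satisfies
\begin{equation}\label{potential}
\curl\Psi=b,\qquad\|\Psi\|_{\BMO}\lec\|b\|_{\BMO^{-1}}.
\end{equation}
We measure the drift on $Q=Q_R(x_0,t_0)$ by the scale-invariant quantity
\[
\cN(Q)\coloneqq\sup_{t_0-R^2<t\le t_0}\bigg(\fint_{B(x_0,R)}\Big|\Psi(t)-\fint_{B(x_0,R)}\Psi(t)\Big|^6\bigg)^{1/6}.
\]
We also use the smoothing of bounded solutions (see \cite[Section~4]{KNSS}): for classical solutions,
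\begin{equation}\label{smoothing}
|u|\le U\text{ on }\R^3\times[t-U^{-2},t]\quad\Longrightarrow\quad\|\na^ju(t)\|_\infty\le C_jU^{1+j}.
\end{equation}

\subsection{Cylindrical coordinates}

Let $\omega\coloneqq\curl u$ and $\cL_\pm\coloneqq\p_t+b\cdot\na\pm\frac2r\p_r-\Delta$. For an axisymmetric classical solution, the functions $\Theta$ and $\Gamma\coloneqq\omega_\theta/r$ are smooth, $\Theta$ vanishes on the axis, and
\begin{equation}\label{eqs}
\cL_+\Theta=0,\qquad\cL_-\Gamma=\frac{\p_3(u_\theta^2)}{r^2},\qquad\div b=0,\qquad\curl b=\omega_\theta e_\theta.
\end{equation}
The maximum principle gives $\|\Theta(t)\|_\infty\le\|\Theta(0)\|_\infty$, see \cite{CL}.

If $S\coloneqq\operatorname{diag}(1,-1,1)$, then $b(x)=\frac12(u(x)+Su(Sx))$. Hence $b$ and $u_\theta e_\theta$ inherit the bounds on $u$ in the spaces \eqref{chain} and in $W^{j,\infty}$. Every smooth axisymmetric field $v$ satisfies
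\begin{equation}\label{overr}
|v_\theta|/r\le|\na v|.
\end{equation}
Finally, for Lipschitz $f$ with compact support,
\begin{equation}\label{axis}
\int_{\R^3}\frac2r\p_rf\,dx=-4\pi\int_\R f(0,0,x_3)\,dx_3.
\end{equation}

\section{Basic estimates for the Navier--Stokes solutions}\label{sec_basic}

\subsection{The local energy}

The following is a version of the estimate of Seregin and Zhou \cite{SZ} with an explicit power of $M$. It does not need axial symmetry.

\begin{lem}\label{energy}
Let $u$ be a classical solution obeying \eqref{Mbound} with $M\geq1$. If $x_0\in\R^3$ and $2R^2\le t_0\le T$, then
\[
R^2\sup_{t_0-R^2\le t\le t_0}\fint_{B(x_0,R)}|u(t)|^2+R^4\fint_{Q_R(x_0,t_0)}|\na u|^2\lec M^6.
\]
\end{lem}

\begin{proof}
Rescale and shift time so that $R=1$ and $t_0=0$. With $\chi(t)\coloneqq(t+2)^2$, consider the finite quantities
\[
D\coloneqq\sup_y\int_{-2}^0\chi\int_{B(y,1)}|\na u|^2,\qquad W\coloneqq\sup_y\int_{-2}^0\chi\int_{B(y,1)}|u|^4.
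\]
We bound $W$ by Hedberg's method \cite{Hed}. Let $h$ be the maximal function of $\mathbf 1_{B(y,2)}|\na u(t)|$, and let $\varphi$ be a mollifier supported in $B(0,1)$. On $B(y,1)$, for $0<\ell\le1$, \eqref{facts} gives
\[
|u|\le|\varphi_\ell*u|+|u-\varphi_\ell*u|\lec M/\ell+\ell h.
\]
Optimizing in $\ell$ yields $|u|^2\lec M^2+Mh$. By the maximal theorem,
\begin{equation}\label{WD}
W\lec M^4+M^2D.
\end{equation}

Split $p=(-\Delta)^{-1}\p_i\p_j(u_iu_j)$ into the parts generated by $B(y,4)$ and by its complement. We apply the Calder\'on--Zygmund inequality to the first part. The gradient of the second is bounded on $B(y,2)$ by $C\int_{|x-y|>4}|u|^2|x-y|^{-4}dx$. So, for a suitable $c(t)$,
\[
\|p-c(t)\|_{L^2(B(y,2))}\lec\sum_{k\in\Z^3}(1+|k|)^{-4}\|u\|^2_{L^4(B(y+k,1))},
\]
and therefore $\|\chi^{1/2}(p-c)\|_{L^2(B(y,2)\times(-2,0))}\lec W^{1/2}$.

Now use the local energy identity with the weight $\chi\phi$, where $\phi\in C_c^\infty(B(y,2);[0,1])$ equals $1$ on $B(y,1)$. Since $\chi+|\chi'|\lec\chi^{1/2}$,
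\[
\sup_t\chi\int\phi|u|^2+\iint\chi\phi|\na u|^2\lec\int_{-2}^0\int_{B(y,2)}\big(\chi^{\frac12}|u|^2+\chi|u|^3+\chi|p-c||u|\big)\lec1+W^{\frac34}.
\]
Together with \eqref{WD} this gives $D\lec M^3+M^{3/2}D^{3/4}$. Hence $D\lec M^6$ and $W^{3/4}\lec M^6$. The claim follows, as $\chi\geq1$ on $[-1,0]$.
\end{proof}

\subsection{The vector potential}

\begin{lem}\label{drift}
Under the assumptions of Theorem~\ref{two}, $\cN(Q_R(x_0,t_0))\lec\Lambda$ whenever $x_0\in\R^3$ and $3R^2\le t_0\le T$.
\end{lem}

\begin{proof}
In case (i) this is \eqref{potential} and the John--Nirenberg inequality. In case (ii), rescale so that $R=1$, and fix a time in the cylinder. We have $\|P_k\Psi\|_\infty\lec A$ and $\|\na P_k\Psi\|_\infty\lec2^kA$. Thus the frequencies $2^k\le1$ contribute $O(A)$ to the oscillation of $\Psi$ on $B(x_0,1)$. By \eqref{facts} and the John--Nirenberg inequality, the frequencies $1<2^k\le M^5$ contribute $O(A\sqrt{\log M})$.

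The operator $b\mapsto P_k\Psi$ is a convolution with a kernel of $L^1$ norm $O(2^{-k})$. So Lemma~\ref{energy} gives $\|P_k\Psi\|_{L^2(B(x_0,1))}\lec2^{-k}M^3$. Interpolating with the $L^\infty$ bound, we get $\|P_k\Psi\|_{L^6(B(x_0,1))}\lec(2^{-k}M^5)^{1/3}$. The sum of these terms over $2^k>M^5$ is $O(1)$.
\end{proof}

\section{Quantitative parabolic theory}\label{sec_parabolic}

This section is linear: $b=\curl\Psi$ is any smooth drift.

\subsection{The iteration step}

Let $x_0$ either lie on the axis or satisfy $r(x_0)\geq2$, and put $D_\rho\coloneqq B(x_0,\rho)\times(-\rho,0)$. In the next lemma the coefficient $d$ may be small or negative, since the coercivity comes from the last term of \eqref{ineq}.

\begin{lem}\label{moser}
Let $m\geq1$ and $a,d\in[-1,1]$, and suppose that $\|\Psi(t)\|_{L^6(B(x_0,1))}\le m$ for $t\in(-1,0)$. Let $g\geq0$ be Lipschitz on $D_1$, with $g^2\in C^{1,1}$ and
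\begin{equation}\label{ineq}
\Big(\p_t+\curl\Psi\cdot\na+\frac{2a}r\p_r-d\Delta\Big)g^2+\frac1m|\na g|^2\le0\quad\text{a.e. in }D_1.
\end{equation}
If $a>0$, assume also that $g=\inf_{D_1}g$ on $D_1\cap\{r=0\}$. Then, for $\frac14\le\rho'<\rho\le1$,
\begin{equation}\label{moserstep}
\|g\|^2_{L^{10/3}(D_{\rho'})}+\max(-a,0)\int_{D_{\rho'}\cap\{r=0\}}g^2\,dx_3\,dt\lec\frac{m^8}{(\rho-\rho')^4}\|g\|^2_{L^2(D_\rho)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\delta\coloneqq\rho-\rho'$. Take a cutoff $0\le\zeta\le1$ which is radial about $x_0$, equals $1$ on $D_{\rho'}$, and vanishes near the parabolic boundary of $D_\rho$. By the assumption on $x_0$ we can arrange that
\[
|\p_t\zeta|+|\na\zeta|+r^{-1}|\p_r\zeta|\lec\delta^{-1},\qquad|\na^2\zeta|\lec\delta^{-2}.
\]
At a fixed time let $X\coloneqq\|\zeta^2\na g\|_2$ and $Y\coloneqq\|g\|_{L^2(B(x_0,\rho))}$. We multiply \eqref{ineq} by $\zeta^4$, integrate by parts and use \eqref{axis} to obtain
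\[
\frac d{dt}\int g^2\zeta^4+\frac{X^2}m-4\pi a\int_{\{r=0\}}g^2\zeta^4\,dx_3\le\frac{CY^2}{\delta^2}+\Big|\int\Psi\cdot(\na\zeta^4\times\na g^2)\Big|.
\]
If $a>0$, the integral over the axis is at most $2(\inf g)^2\lec Y^2$, and we move it to the right-hand side. By the H\"older and Sobolev inequalities,
\[
\|\zeta g\|_3\le Y^{\frac12}\|\zeta^2g\|_6^{\frac12}\lec Y^{\frac12}(X+Y/\delta)^{\frac12}.
\]
Hence the term with $\Psi$ is at most
\[
C\frac m\delta X\|\zeta g\|_3\le\frac{X^2}{2m}+C\frac{m^7}{\delta^4}Y^2.
\]
Integrating in time, we bound the axis term in \eqref{moserstep}, as well as the square of the norm of $\zeta^2g$ in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$, by the right-hand side of \eqref{moserstep}. This space embeds in $L^{10/3}_{t,x}$.
\end{proof}

\begin{cor}\label{sup}
Let $f\geq0$ and $m_0\geq1$. Suppose that, for every $q\geq2$, the function $g=f^{q/2}$ satisfies the assumptions of Lemma~\ref{moser} with $m=m_0q$. Then $\sup_{D_{1/4}}f\lec m_0^{10}\|f\|_{L^2(D_{1/2})}$.
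\end{cor}

\begin{proof}
With $q_k\coloneqq2(5/3)^k$ and $\rho_k\coloneqq\frac14(1+2^{-k})$, \eqref{moserstep} gives
\[
\|f\|_{L^{q_{k+1}}(D_{\rho_{k+1}})}\le(C^{k+1}m_0^8)^{1/q_k}\|f\|_{L^{q_k}(D_{\rho_k})}.
\]
Iterate, and note that $\sum_{k\geq0}1/q_k=5/4$.
\end{proof}

\subsection{Local boundedness}

\begin{lem}\label{locmax}
Let $Q=Q_R(x_0,t_0)$, where $r(x_0)=0$ or $r(x_0)\geq2R$. Let $V$ be smooth on $\overline Q$ and let $F\geq0$ be a constant. Suppose that either $|\cL_-V|\le F$, or $|\cL_+V|\le F$ and $V$ vanishes on the axis. Then
\[
\sup_{Q_{R/4}(x_0,t_0)}|V|\lec(1+\cN(Q))^{10}\Big(\fint_QV^2\Big)^{\frac12}+R^2F.
\]
\end{lem}

\begin{proof}
We may assume that $R=1$ and $t_0=0$, and that $\Psi(t)$ has mean zero on $B(x_0,1)$. Let $f\coloneqq(V-(t+1)F)_+$. For $q\geq2$ we have $\cL_\pm f^q\le-\frac{4(q-1)}q|\na f^{q/2}|^2$, and in the case of $\cL_+$ the function $f$ vanishes on the axis. Apply Corollary~\ref{sup} with $m_0=2(1+\cN(Q))$. Then do the same for $-V$.
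\end{proof}

\subsection{H\"older continuity near the axis}

\begin{prop}\label{holder}
Let $x_0$ lie on the axis, let $\Lambda\geq2$, and suppose that $\cN(Q_{R'}(x_0,t_0))\le\Lambda$ for all $R'\le R$. Let $\Theta$ be smooth on $\overline{Q_R(x_0,t_0)}$, vanish on the axis, and solve $\cL_+\Theta=0$. Then, with $\gamma=e^{-C\Lambda}$,
\[
|\Theta(x,t_0)|\lec\Big(\frac{|x-x_0|}R\Big)^\gamma\sup_{Q_R(x_0,t_0)}|\Theta|\qquad\text{for }x\in B(x_0,R).
\]
\end{prop}

\begin{proof}
Let $x_0=0$ and $t_0=0$. Write $B_\rho\coloneqq B(0,\rho)$ and $Z_R\coloneqq B_R\times(-2R^2/\Lambda,0]$, so that $Z_R\subset Q_R$. It suffices to prove
\begin{equation}\label{decay}
\sup_{Z_{R/4}}\Theta^2\le(1-e^{-C\Lambda})\sup_{Z_R}\Theta^2,
\end{equation}
since the claim then follows by iteration.

Rescale so that $R=1$, subtract from $\Psi(t)$ its mean over $B_1$, and take $\Lambda t$ as the new time variable. With $\nu\coloneqq1/\Lambda\le\frac12$, the equation becomes $\cL\Theta=0$ on $B_1\times(-2,0]$, where
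\[
\cL\coloneqq\p_t+\curl\widetilde\Psi\cdot\na+\nu\Big(\frac2r\p_r-\Delta\Big),\qquad\widetilde\Psi\coloneqq\nu\Psi,\qquad\|\widetilde\Psi(t)\|_{L^6(B_1)}\le2.
\]
Fix any $K>\sup|\Theta|$, the supremum being over this cylinder, and set
\[
v\coloneqq1-\Theta^2/K^2,\qquad w\coloneqq1-\nu\log v.
\]
Then $0<v\le1\le w$, both functions equal $1$ on the axis, and
\begin{equation}\label{HJ}
\cL v\geq0,\qquad\cL w+|\na w|^2\le0.
\end{equation}
We will show that $w\le C$ on $D_{1/4}$, with $C$ independent of $\nu$ and $K$. This means that $v\geq e^{-C\Lambda}$ there, and \eqref{decay} follows on letting $K$ decrease to $\sup|\Theta|$.

\step1 We show that $\int_{-2}^{-3/2}\int_{B_{1/2}}v^\nu\geq c$.

\medskip
Let $p_k\coloneqq\nu(5/3)^k$, and let $n\geq0$ be the largest integer with $p_n\le\frac12$. For $k\le n$, the function $g\coloneqq v^{p_k/2}$ satisfies
\[
\cL g^2\geq\frac{4\nu(1-p_k)}{p_k}|\na g|^2\geq2\Big(\frac35\Big)^k|\na g|^2.
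\]
After the time reversal $t\mapsto-2-t$, this is \eqref{ineq} with $a=d=-\nu$, $m=2(5/3)^k$ and potential $-\widetilde\Psi$. Set
\[
\rho_k\coloneqq\tfrac14(1+2^{-k}),\qquad I_k\coloneqq\int_{-2}^{-2+\rho_k}\int_{B_{\rho_k}}v^{p_k}.
\]
Since $g=1$ on the axis, \eqref{moserstep} gives
\[
I_{k+1}^{3/5}+\nu\le C^{k+1}I_k\qquad\text{for }0\le k\le n.
\]
The maximality of $n$ implies $\nu\geq\frac3{10}(\frac35)^n$. So the case $k=n$ shows that $I_n\geq C^{-(n+1)}$, after enlarging $C$. The cases $k<n$ then give
\[
I_0\geq\prod_{k=0}^nC^{-(k+1)(3/5)^k}\geq c.
\]

\step2 We show that $\|w\|_{L^2(D_{1/2})}\le C$.

\medskip
We have $v^\nu=e^{1-w}\le1$. So Step 1 provides a constant $C_1$ and a set $E\subset(-2,-\frac32)$ with $|E|\geq c$, such that
\begin{equation}\label{goodtimes}
|\{w(t)\le C_1\}\cap B_{1/2}|\geq c\qquad\text{for }t\in E.
\end{equation}
Let $\eta\in C_c^\infty(B_1;[0,1])$ be radial and nonincreasing, with $\eta=1$ on $B_{1/2}$, and let $\bar w(t)\coloneqq\int w\eta^2/\int\eta^2$. We have the weighted Poincar\'e inequality
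\begin{equation}\label{poincare}
\int(w-\bar w)^2\eta^2\lec\int|\na w|^2\eta^2.
\end{equation}
Indeed, $\eta^2$ is an average of the indicators of the balls $B_\rho$, $\frac12\le\rho\le1$, and on each of them $\|w-\fint_{B_{1/2}}w\|_{L^2(B_\rho)}\lec\|\na w\|_{L^2(B_\rho)}$.

Now integrate the inequality for $w$ in \eqref{HJ} against $\eta^2$. As $w-1$ is nonnegative and vanishes on the axis, \eqref{axis} gives
\[
\int\frac2r(\p_rw)\eta^2=-\int(w-1)\frac2r\p_r\eta^2\geq0.
\]
The drift and diffusion terms contribute $\int\widetilde\Psi\cdot(\na\eta^2\times\na w)$ and $\nu\int\na w\cdot\na\eta^2$. Both are $O(\|\eta\na w\|_2)$. Hence
\begin{equation}\label{logest}
\bar w'+c\int|\na w|^2\eta^2\le C_2.
\end{equation}
By \eqref{goodtimes}--\eqref{logest}, the function $y\coloneqq\bar w-C_1-C_2(t+2)$ satisfies $y'\le-c\mathbf 1_Ey_+^2$. If $y(-\frac32)>0$, then $y>0$ and $(1/y)'\geq c\mathbf 1_E$ on $(-2,-\frac32)$. In any case, therefore, $y(-\frac32)\le C$. Since $\bar w\geq1$, \eqref{logest} now bounds both $\sup_{[-3/2,0]}\bar w$ and $\int_{-3/2}^0\int|\na w|^2\eta^2$ by a constant. The claim of this step follows from \eqref{poincare}.

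\step3 We show that $w\le C$ on $D_{1/4}$.

\medskip
For $q\geq2$ and $g\coloneqq w^{q/2}$, \eqref{HJ} and $w\geq1$ give
\[
\cL g^2\le-qw^{q-1}|\na w|^2=-\frac{4w}q|\na g|^2\le-\frac1q|\na g|^2.
\]
Moreover $g=1=\inf g$ on the axis. So Corollary~\ref{sup} applies to $f=w$ with $m_0=1$, and Step 2 finishes the proof.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{two}}\label{sec_proof}

We first prove Theorem~\ref{two}. Its last assertion holds because $|u_\theta|\le\|\Theta(0)\|_\infty/r$ and $\|e^{s\Delta}r^{-1}\|_\infty\lec s^{-1/2}$. For the main assertion, let
\[
N\coloneqq\max_{0\le t\le T}t^{\frac12}\|u(t)\|_\infty.
\]
By \eqref{smoothing} it suffices to show that $N\le M^{\exp(C\Lambda)}$, and we may assume that $N\geq16$.

Let $t_*$ be a time at which the maximum is attained. The hypotheses are scale invariant, so we may assume that
\[
\|u(t_*)\|_\infty=1,\qquad t_*=N^2.
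\]
Then $|u|\le2$ for $t\in[N^2/4,N^2]$. By \eqref{smoothing} and \eqref{overr},
\begin{equation}\label{unit}
|\na u|+|\na^2u|+|\Gamma|+\frac{|u_\theta|}r+\frac{|\p_3u_\theta|}r\lec1\qquad\text{for }t\in J\coloneqq[N^2/2,N^2].
\end{equation}
All cylinders $Q_R(x_0,t_0)$ used below satisfy $3R^2\le t_0\le t_*$. Hence Lemma~\ref{energy} applies to them, and Lemma~\ref{drift} gives $\cN\lec\Lambda\le M^2$. Let $\gamma=e^{-C\Lambda}$ be the resulting exponent in Proposition~\ref{holder}.

\step1 We show that, for some $\epsilon\le M^{O(1)}N^{-\gamma/4}$,
\begin{equation}\label{small}
|u_\theta|\le\epsilon\quad\text{and}\quad|\cL_-\Gamma|\le\frac\epsilon{1+r}\qquad\text{on }\R^3\times J.
\end{equation}

Fix $t\in J$ and let $x_0$ lie on the axis. Lemma~\ref{energy} gives $\fint\Theta^2\lec M^6$ on $Q_{N/4}(x_0,t)$. So $|\Theta|\le M^{O(1)}$ on $Q_{N/16}(x_0,t)$, by Lemma~\ref{locmax}. Proposition~\ref{holder} then yields
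\[
|\Theta(x,t)|\le M^{O(1)}(r/N)^\gamma\qquad\text{for }r<N/16.
\]
For $1\le r<N/16$ this gives $|u_\theta|\le M^{O(1)}N^{-\gamma}$. For $r<1$ we use \eqref{unit} to get
\[
u_\theta^2=\frac{|u_\theta|}r|\Theta|\le M^{O(1)}N^{-\gamma}.
\]
If $r(x)\geq N/16$, we apply Lemmas~\ref{energy} and~\ref{locmax} on $Q_{N/32}(x,t)$, where $r\sim r(x)$. This gives $|\Theta(x,t)|\le M^{O(1)}r(x)/N$, that is, $|u_\theta(x,t)|\le M^{O(1)}/N$.

Altogether $\|u_\theta(t)\|_\infty\le M^{O(1)}N^{-\gamma/2}$. By \eqref{overr}, \eqref{unit} and interpolation,
\[
\frac{|u_\theta|}r\le\|\na(u_\theta e_\theta)\|_\infty\lec\|u_\theta\|_\infty^{\frac12}\|\na^2u\|_\infty^{\frac12}\le M^{O(1)}N^{-\gamma/4}.
\]
Also $|\p_3u_\theta|/r\lec(1+r)^{-1}$, by \eqref{unit}. Now \eqref{small} follows from \eqref{eqs}.

\step2 We show that, for $1\le\ell\le N/16$,
\begin{equation}\label{vort}
\|\omega_\theta(t_*)\|_\infty\lec M^{23}\ell^{-\frac12}+\ell^3\epsilon.
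\end{equation}

Suppose first that $r(x)\geq2\ell$. On $Q_\ell(x,t_*)$ we have $|\Gamma|\lec|\na u|/r(x)$ and $|\cL_-\Gamma|\lec\epsilon/r(x)$. By Lemmas~\ref{locmax} and~\ref{energy},
\[
|\omega_\theta(x,t_*)|=r(x)|\Gamma(x,t_*)|\lec\Lambda^{10}M^3\ell^{-2}+\ell^2\epsilon.
\]
If $r(x)<2\ell$, we use $Q\coloneqq Q_{8\ell}((0,0,x_3),t_*)$, whose time interval lies in $J$. We estimate $|\Gamma|\lec1$ for $r\le\ell^{-1/2}$, and $|\Gamma|\lec\ell^{1/2}|\na u|$ elsewhere. Then Lemma~\ref{energy} gives
\[
\fint_Q\Gamma^2\lec\ell^{-3}+\ell\fint_Q|\na u|^2\lec M^6\ell^{-3},
\]
and Lemma~\ref{locmax} gives
\[
|\omega_\theta(x,t_*)|\le2\ell|\Gamma(x,t_*)|\lec\Lambda^{10}M^3\ell^{-\frac12}+\ell^3\epsilon.
\]
Since $\Lambda\le M^2$, this proves \eqref{vort}.

\step3 We conclude.

\medskip
By \eqref{eqs}, $\|P_kb\|_\infty\lec\min(2^kM,2^{-k}\|\omega_\theta\|_\infty)$. Summing in $k$ gives $\|b\|_\infty^2\lec M\|\omega_\theta\|_\infty$. Hence, for $1\le\ell\le N/16$,
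\[
1=\|u(t_*)\|_\infty^2\le C\big(\epsilon^2+M^{24}\ell^{-\frac12}+M\ell^3\epsilon\big).
\]
Choose $\ell=M^{O(1)}$ such that $CM^{24}\ell^{-1/2}\le\frac12$. Then either $N<16\ell$ or $\epsilon\geq M^{-O(1)}$. In both cases $N^\gamma\le M^{O(1)}$, and so $N\le M^{\exp(C\Lambda)}$. This proves Theorem~\ref{two}.

For Theorem~\ref{main}, recall \eqref{chain} and that $b$ inherits the bounds on $u$. So Theorem~\ref{two} applies with both $A$ and $M$ replaced by $CA$. It remains to note that $M^{\exp(C\Lambda)}\le\exp\exp(C'\Lambda)$ when $M\lec\Lambda$.\qed

\section{Examples}\label{sec_examples}

\subsection{A slowly varying vortex}

We prove Proposition~\ref{noB} with data that vary slowly in $x_3$, in the spirit of \cite{CG}. Fix $K'>0$ and $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. Let $G\coloneqq(1+t)^{-2}e^{-r^2/(4+4t)}$ and
\[
U\coloneqq K'\chi(\epsilon x_3)\,G\,(-x_2,x_1,0),\qquad\Pi\coloneqq-K'^2\chi(\epsilon x_3)^2(1+t)G^2.
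\]
Then $\div U=0$, and $U$ is bounded in $W^{3,\infty}$ uniformly in $\epsilon\le1$ and $t\in[0,1]$. Moreover
\[
\p_tU-\Delta U+(U\cdot\na)U+\na\Pi=-\p_3^2U+(\p_3\Pi)e_3,
\]
and the right-hand side is $O_{K'}(\epsilon^{1/2})$ in $H^2$. Let $u$ be the classical solution with $u(0)=U(0)$, and let $z\coloneqq u-U$. The $H^2$ energy estimate gives
\[
\frac d{dt}\|z\|_{H^2}^2\lec_{K'}\|z\|_{H^2}^2+\|z\|_{H^2}^4+\epsilon,\qquad z(0)=0.
\]
So, for small $\epsilon$, the solution exists on $[0,1]$ and $\|z\|_{H^2}\lec_{K'}\epsilon^{1/2}$. Since $U$ is purely angular, $|b|\le|z|$. On the other hand $\|U(1)\|_\infty\gtrsim K'$. Take $K'=CK$ and then $\epsilon$ small.\qed

\subsection{A collapsing ring}

We prove Theorem~\ref{sharp}. In the first two steps $\kappa$ is a large parameter. We use a rescaled variable $y\in\R^3$, with cylindrical radius $r$, and we define polar coordinates $(s,\vartheta)$ around the circle $\{r=1,\ y_3=0\}$ by
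\[
r^2-1=s\cos\vartheta,\qquad y_3=s\sin\vartheta.
\]
For a smooth axisymmetric $\psi$ with compact support in $\{s<1\}$, let
\[
U\coloneqq\curl\Big(\frac\psi re_\theta\Big)=\frac1r(-\p_3\psi\,e_r+\p_r\psi\,e_3),\qquad V\coloneqq U+\frac y2,\qquad\cD\coloneqq\Delta-\frac2r\p_r.
\]

\step1 Let $\sigma$ be continuous and axisymmetric on $\{s<1\}$, smooth for $s>0$, with $|\sigma-s|\le0.1$. Suppose that, for constants $c_0,C_0>0$ independent of $\kappa$,
\begin{equation}\label{trap}
c_0\le V\cdot\na\sigma\le C_0,\quad|\na\sigma|\le C_0,\quad|\cD\sigma|\le\tfrac12c_0\kappa\qquad\text{on }\{0.2\le s\le0.6\}.
\end{equation}
We show that, if $\kappa$ is large, there is a swirl pair with
\begin{equation}\label{pair}
\|b(t)\|_X=\kappa\|U\|_X\ \text{ for }X=L^3,\ \Bes,\qquad\|u_\theta(1)\|_\infty\geq\exp\exp(c\kappa),
\end{equation}
where $c>0$ depends only on $c_0$ and $C_0$.

\medskip
Let $\alpha\coloneqq c_0/(2C_0^2)$, $\tau_*\coloneqq\frac12e^{\alpha\kappa/20}$ and $T_*\coloneqq(1-e^{-\tau_*})^{-1}\le2$. For $t\in[0,1]$ set
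\[
\lambda\coloneqq\sqrt{\kappa(T_*-t)},\qquad y\coloneqq\frac x\lambda,\qquad\tau\coloneqq\log\frac{T_*}{T_*-t}\in[0,\tau_*],\qquad b\coloneqq\frac\kappa\lambda U(y).
\]
The identity for the norms of $b$ follows by scaling. Equation \eqref{swirl} becomes
\begin{equation}\label{selfsim}
\p_\tau\Theta+V\cdot\na_y\Theta-\kappa^{-1}\cD\Theta=0.
\end{equation}
Let $\Omega\coloneqq\{\sigma<0.5\}$. Take smooth axisymmetric data $0\le\Theta(0)\le1$, compactly supported away from the axis and equal to $1$ on $\Omega$. A smooth solution vanishing on the axis exists, because $\Theta/r^2$ solves a linear parabolic equation on $\R^5$ with smooth, compactly supported lower order coefficients. This solution decays rapidly, and $0\le\Theta\le1$ by the maximum principle.

Let $h\coloneqq\chi(\sigma)e^{\alpha\kappa(\sigma-0.5)}$, where $0\le\chi\le1$ is smooth, vanishes for $\sigma\le0.3$, and equals $1$ for $\sigma\geq0.4$. Where $0.4\le\sigma\le0.5$, \eqref{trap} gives
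\[
(V\cdot\na-\kappa^{-1}\cD)h=\alpha\kappa h\big(V\cdot\na\sigma-\alpha|\na\sigma|^2-\kappa^{-1}\cD\sigma\big)\geq0.
\]
Where $\sigma\le0.4$, the left-hand side is $O_{c_0,C_0}(\kappa e^{-\alpha\kappa/10})$. So, for large $\kappa$, the function $1-h-e^{-\alpha\kappa/20}\tau$ is a subsolution of \eqref{selfsim} in $\Omega$. It is nonpositive on $\p\Omega$ and at most $1$ at $\tau=0$, so it lies below $\Theta$. Thus $\Theta\geq\frac12$ on the circle $\{s=0\}$ at $\tau=\tau_*$. In the original variables this circle has radius $\lambda(1)\le\sqrt{2\kappa}\,e^{-\tau_*/2}$, which proves \eqref{pair}.

\step2 We prove (i).

\medskip
Fix a smooth $\psi_0$, supported in $\{0.1<s<0.7\}$, with $|\psi_0|\le0.35$ and $\psi_0=y_3/2$ on $\{0.2\le s\le0.6\}$. On the latter set, the corresponding field $V$ is $V_0=\frac{r^2-1}{2r}e_r+\frac{y_3}2e_3$. Therefore
\begin{equation}\label{out}
V_0\cdot\na s=s\big(\cos^2\vartheta+\tfrac12\sin^2\vartheta\big)\geq0.1.
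\end{equation}
So \eqref{trap} holds with $\psi=\psi_0$ and $\sigma=s$. Part (i) follows by taking $\kappa=cA$.

For (ii) we will add to $\psi_0$ a rapidly oscillating function of $\sigma$. This does not change $V\cdot\na\sigma$. We distort the level sets of $\sigma$ so that the local averages of the added function cancel $\psi_0$.

\step3 Let $n$ be large and $\delta\coloneqq n^{-1/2}$. We construct a real trigonometric polynomial $f$, with a periodic primitive $H$, such that the mean $\mu$ of $f^2$ is at least $\frac12$ and
\begin{equation}\label{riesz}
|f|\le2,\qquad|f'|\lec64^n,\qquad|H|\lec8^{-n},\qquad\|f\|_{\Bz}+\|f^2-\mu\|_{\Bz}\lec\delta.
\end{equation}
Here $\Bz$ is the inhomogeneous Besov space.

\medskip
We use the classical imaginary Riesz product
\[
P(\sigma)\coloneqq\prod_{j=n+1}^{2n}\big(1+i\delta\cos(8^j\sigma)\big),\qquad f\coloneqq\operatorname{Im}P.
\]
All partial products have modulus at most $\sqrt e$. Each of $P$, $P^2$ and $|P|^2$ has the form $\prod_j(a+h_j)$. Here $a=1+O(\delta^2)$ is a constant, $h_j(\sigma)=h(8^j\sigma)$, and $h=O(\delta)$ is a trigonometric polynomial of degree at most $2$ with mean zero. We expand
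\[
\prod_{j=n+1}^{2n}(a+h_j)=a^n+\sum_{j=n+1}^{2n}a^{2n-j}h_j\prod_{n<k<j}(a+h_k).
\]
The $j$-th summand is $O(\delta)$, and its frequencies have modulus in $[\frac128^j,3\cdot8^j]$. Since $f^2=\frac12(|P|^2-\operatorname{Re}P^2)$, this and Bernstein's inequalities give \eqref{riesz}. The coefficient of $\cos(8^j\sigma)$ in $f$ is $\delta$ for $n<j\le2n$, so $\mu\geq n\delta^2/2=\frac12$.

\step4 We construct $\psi$ and $\sigma$.

\medskip
Regard $\psi_0$ as a function of the two polar coordinates, and define $\sigma$ implicitly by
\[
s=\sigma-\psi_0(\sigma,\vartheta)H(\sigma).
\]
In the variables $(\sigma,\vartheta)$ we have
\[
J\coloneqq\p_\sigma s=1-\psi_0(\sigma,\vartheta)f(\sigma)+O(8^{-n})\in[\tfrac14,2],\qquad\p_\vartheta s=O(8^{-n}).
\]
So $\Phi\colon(\sigma,\vartheta)\mapsto(s,\vartheta)$ is a diffeomorphism with Jacobian $J$. It is bi-Lipschitz uniformly in $n$, and it is the identity outside $\{0.1<\sigma<0.7\}$. On $\{0.05\le s\le0.8\}$ we have
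\[
|\sigma-s|\lec8^{-n},\qquad\na\sigma=J^{-1}\na s+O(8^{-n}),\qquad|\na^2\sigma|\lec64^n.
\]
Fix $\zeta\in C_c^\infty((0.05,0.8))$ with $\zeta=1$ on $[0.1,0.7]$, and let
\[
\psi\coloneqq\psi_0(s,\vartheta)+\mu^{-1}\zeta(\sigma)f(\sigma).
\]
Then $|\psi|\lec1$ and $|U|\lec64^n$. The velocity generated by the second term is tangent to the level sets of $\sigma$, so $V\cdot\na\sigma=V_0\cdot\na\sigma$ on $\{0.2\le s\le0.6\}$. By \eqref{out}, condition \eqref{trap} holds with absolute constants $c_0,C_0$, provided that $n$ is large and $\kappa\geq C64^n$.

\step5 We show that $\|U\|_{\Bes}\lec\delta$ and prove (ii).

\medskip
With $\psi_0$ now evaluated at $(\sigma,\vartheta)$, a direct computation gives
\[
(\psi\circ\Phi)J=\frac{\psi_0}\mu(\mu-f^2)+\Big(\frac\zeta\mu-\psi_0^2\Big)f+O(8^{-n}).
\]
Smooth functions are multipliers on $\Bz$. Hence, by \eqref{riesz},
\begin{equation}\label{twosmall}
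\|J-1\|_{\Bz}+\|(\psi\circ\Phi)J\|_{\Bz}\lec\delta\qquad\text{in the variables }(\sigma,\vartheta).
\end{equation}

For $0<\ell\le1$, call $\varphi$ an $\ell$-bump if it is supported in a disc of radius $O(\ell)$ and $|\na\varphi|\lec\ell^{-3}$. By the atomic decomposition of $B^0_{1,1}$ and duality, the $\Bz$ norm of a function is comparable to the supremum of its pairings with $1$-bumps and with $\ell$-bumps of mean zero; see \cite{Tri}. If $\varphi$ is an $\ell$-bump in $(s,\vartheta)$, then $\widetilde\varphi\coloneqq\varphi\circ\Phi$ is an $\ell$-bump in $(\sigma,\vartheta)$, and
\[
\int\psi\varphi\,ds\,d\vartheta=\int(\psi\circ\Phi)J\widetilde\varphi\,d\sigma\,d\vartheta.
\]
For $\ell=1$ this is $O(\delta)$, by \eqref{twosmall}. Suppose instead that $\varphi$ has mean zero, so that $\int J\widetilde\varphi=0$. Let $\varphi_0\geq0$ be an $\ell$-bump at the same location as $\widetilde\varphi$, with $\int\varphi_0=1$, and let $\beta\coloneqq\int\widetilde\varphi$. Then $\widetilde\varphi-\beta\varphi_0$ is an $\ell$-bump of mean zero, and \eqref{twosmall} gives
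\[
0=\beta\int J\varphi_0+O(\delta),\qquad\int(\psi\circ\Phi)J\widetilde\varphi=\beta\int(\psi\circ\Phi)J\varphi_0+O(\delta).
\]
Since $J\geq\frac14$, the first identity shows that $\beta=O(\delta)$. Hence the second expression is $O(\delta)$ as well.

Thus $\|\psi\|_{\Bz}\lec\delta$ in the variables $(s,\vartheta)$. The space $\Bz$ is also preserved by smooth changes of coordinates, and $\psi$ is supported in $\{0.05\le s\le0.8\}$. Therefore
\[
\|U\|_{\Bes}\lec\|r^{-1}\psi e_\theta\|_{\Bz(\R^3)}\lec\delta.
\]
Finally, take $n\coloneqq\lfloor\frac1{10}\log A\rfloor$, so that $64^n\le A^{1/2}$, and $\kappa\coloneqq cA\sqrt n$ with $c$ small. For large $A$ we have $\kappa\geq C64^n$, $\kappa\|U\|_{\Bes}\le A$ and $\kappa\|U\|_3\le A^2$. Now (ii) follows from \eqref{pair}.\qed

\end{document}
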